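\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
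\newcommand{\ci}{\mathscr{C}^{\infty}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\divi}{\mathrm{div}}
\newcommand{\half}{\tfrac12}

\title[Conic bundles and the real integral Hodge conjecture]
{Conic bundles and\\ the real integral Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist and Wittenberg have shown that the real integral Hodge conjecture for
$1$-cycles passes from the base of a conic bundle to its total space. We give a
short proof of this theorem, in all dimensions. The only approximation result
from real algebraic geometry that it requires is the Weierstrass theorem, which
serves to move the real locus of an algebraic curve into a prescribed open set.
\end{abstract}

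\maketitle

\section*{Introduction}

Let $X$ be a smooth proper variety of pure dimension $n$ over $\R$, and let
$G=\Gal(\CC/\R)$. A $1$-cycle on $X$ has a class in the equivariant cohomology
group $H^{2n-2}_G(X(\CC),\Z(n-1))$. This class is subject to two conditions. Its
image in $H^{2n-2}(X(\CC),\CC)$ has Hodge type $(n-1,n-1)$, and its restriction
to $X(\R)$ obeys a topological constraint, due to Kahn and Krasnov, which is
recalled in \S\ref{subsec:comparison}. Following Benoist and Wittenberg
\cite{BW1}, one says that the \emph{real integral Hodge conjecture for
$1$-cycles} holds for $X$ if these two conditions characterise the classes of
$1$-cycles.

The purpose of this article is to give a simpler proof of the following result,
which is \cite[Theorem~D, Theorem~6.1]{BW2}.

\begin{thmintro}[see Corollary~\ref{cor:main}]
\label{th:A}
Consider a morphism $f:X\to B$ of smooth, proper, irreducible real varieties
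that has a conic as its generic fibre. The real integral Hodge conjecture for
$1$-cycles holds for $X$ as soon as it holds for $B$.
\end{thmintro}

The original proof calls on two approximation theorems of Akbulut and King
\cite{AK85,AK88}, on Hironaka's smoothing of cycles \cite{Hir68}, and on the
theorems of Br\"ocker \cite{Bro} and of Ischebeck and Sch\"ulting \cite{IS} about
cycles with trivial Borel--Haefliger class. It also needs a duality theorem and
the compatibility of the topological constraint with push-forwards, both from
\cite{BW1}, and an analysis of the cohomology of $f$ along the strata of its
discriminant. Recently, Wu \cite{Wu} has extended Theorem~\ref{th:A} to
fibrations with rationally connected generic fibre. His argument rests on an
approximation theorem for sections, obtained by an analytic disc-replacement
construction. None of these results is used below, and we do not recover the
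generality of \cite{Wu}.

We work with a homology theory. For $A\subseteq X(\R)$, let $h_*(X,A)$ be the
homology of the complex of singular chains of $X(\CC)$, taken modulo the chains
of $A$ and modulo the chains of the form $c+\bar c$. The group
$h_2(X)=h_2(X,X(\R))$ is exactly the group of equivariant classes that obey the
topological constraint. A morphism from a smooth projective curve to $X$ has a
class in $h_2(X,A)$ if it sends all real points into $A$. The approximation
results quoted above are replaced with one statement about these relative
groups.

\begin{thmintro}[see Theorem~\ref{thm:moving}]
\label{th:B}
Let $B$ be a smooth, projective, connected real variety and let
$\Omega\subseteq B(\R)$ be open. If a class in $h_2(B,\Omega)$ becomes algebraic
in $h_2(B)$, then it is a linear combination of classes of curves whose real
points are sent into $\Omega$.
\end{thmintro}

To prove Theorem~\ref{th:B}, we represent the class by an algebraic curve
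$\Gamma$ together with a topological surface $\Sigma$ in $B(\R)$ that joins
$\Gamma(\R)$ to $\Omega$. We then realise $\Sigma$ as the locus $\{g\leq 0\}$,
for a rational function $g$ on an algebraic surface containing $\Gamma$. The
curves that we seek are the other components of $\divi(g)$.

Theorem~\ref{th:A} follows in a few lines. After passing to a standard model, we
take for $\Omega$ the image of the set of real points at which $f$ is smooth. The
curves given by Theorem~\ref{th:B} lift to $X$ by a theorem of Witt. Once their
lifts are subtracted, what remains of a class on $X$ comes from the fibres
of~$f$.

Several ingredients have a history. The use of standard models, of Witt's
theorem and of a Leray spectral sequence comes from \cite{BW2}. The groups $h_*$
are a form of Bredon homology \cite{Bre}; see \cite{HV} for the role of Bredon's
theory in the study of real cycles. Proposition~\ref{prop:comparison} is a
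homological form of a splitting found in \cite[\S1.3]{BW1}. The algebraic
surface is constructed by Nash's method \cite{Nash}, in a relative form close to
that of \cite{BT,AK81}. The function $g$ plays the same part as in Br\"ocker's
theorem, and trading a curve for a residual one is a familiar device (see
\cite{AK88,Ben}). Our contribution is Theorem~\ref{th:B}, with its direct proof,
and the reduction of Theorem~\ref{th:A} to it.

We introduce the groups $h_*$ in \S\ref{sec:homology} and study the curves
contracted by a morphism in \S\ref{sec:fibres}. Theorem~\ref{th:B} is proved in
\S\ref{sec:moving} and Theorem~\ref{th:A} in \S\ref{sec:conics}. From
\cite{BW1,BW2} we take only definitions. Apart from standard topology, the
external inputs are resolution of singularities, the Lefschetz theorems, the
Weierstrass theorem, and the two results stated in \S\ref{subsec:classical}. The
theorems of \cite{BW2} on Fano threefolds and del Pezzo fibrations are not
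considered here.

\bigskip
\emph{Notation.}
We write $G=\{1,\sigma\}$, and $\Z(k)$ for the group $\Z$ on which $\sigma$ acts
by $(-1)^k$. Varieties are defined over $\R$ and may be geometrically
disconnected. Unless it is called integral, a \emph{curve} is a smooth projective
variety of pure dimension $1$, possibly disconnected or empty. Singular chains
are denoted by $C_*$.

\section{Homology of real varieties}
\label{sec:homology}

\subsection{Chains modulo conjugation}

A \emph{pair} $(T,A)$ consists of a space $T$ with an action of $G$ and of a
subset $A\subseteq T^G$. We set
\[
E_*(T,A)=C_*(T,A)/(1+\sigma)C_*(T,A),\qquad h_i(T,A)=H_i(E_*(T,A)).
\]
Thus $E_k(T,A)$ has a summand $\Z$ for each free orbit of singular
$k$-simplices, and a summand $\Z/2$ for each singular $k$-simplex of $T^G$ not
contained in $A$. The groups $h_i$ are covariant for equivariant maps of pairs
and invariant under equivariant homotopies of pairs. For
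$A\subseteq A'\subseteq T^G$, the sequence
\begin{equation}
\label{eq:triple}
0\to C_*(A',A;\Z/2)\to E_*(T,A)\to E_*(T,A')\to 0
\end{equation}
is exact. For a variety $X$, we write $h_i(X,A)=h_i(X(\CC),A)$ and
$h_i(X)=h_i(X,X(\R))$.

Suppose that $T$ is compact and has an invariant triangulation in which $T^G$ and
$A$ are subcomplexes. Compact semi-algebraic pairs have such triangulations,
adapted to any finite family of invariant semi-algebraic subsets: one
triangulates $T/G$ (see \cite[\S9.2]{BCR}) and lifts the result. Then
$h_*(T,A)$ can be computed with simplicial chains. For $A=T^G$, this is because
the simplicial and singular chains of $(T,T^G)$ are quasi-isomorphic complexes of
free $\Z[G]$-modules, and the general case follows from \eqref{eq:triple}. In
particular,
\begin{equation}
\label{eq:BM}
h_i(T,T^G)=H_i^{\BM}\big((T\setminus T^G)/G,\Z(1)\big).
\end{equation}

Let $W$ be a simplicial $k$-chain with $\sigma W=-W$. No fixed simplex occurs in
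$W$, so that $W=w-\sigma w$, where $w$ is obtained by keeping one simplex in each
orbit. The image of $w$ in $E_k(T,\varnothing)$ does not depend on this choice,
and we denote it by $\half W$. Separating the fixed simplices of $\partial w$
from the others gives
\begin{equation}
\label{eq:half}
\partial\big(\half W\big)=\half(\partial W)+r(W),\qquad
r(W)\in C_{k-1}(T^G;\Z/2).
\end{equation}
If $W$ is the fundamental chain of a $k$-manifold near an interior point of a
fixed $(k-1)$-simplex $\delta$, then the two $k$-simplices of $W$ adjacent to
$\delta$ are exchanged by $\sigma$. Hence $\delta$ occurs in $r(W)$ with
coefficient $1$.

\subsection{Classes of curves}

If $\Gamma$ is a curve, its fundamental cycle $\Gamma(\CC)$ is anti-invariant,
and \eqref{eq:half} reads $\partial(\half\Gamma(\CC))=\Gamma(\R)$. We thus obtain
a class $[\Gamma]\in h_2(\Gamma)$. If $\Gamma$ is connected, it generates
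$h_2(\Gamma)\simeq\Z$, by \eqref{eq:BM}. The curve $\Gamma_\CC$, regarded as a
real variety, has no real point, and the projection $p:\Gamma_\CC\to\Gamma$
satisfies
\begin{equation}
\label{eq:twice}
p_*[\Gamma_\CC]=2[\Gamma].
\end{equation}

\begin{defn}
Let $X$ be a proper variety and let $A\subseteq X(\R)$. An \emph{$A$-curve} is a
morphism $\nu:\Gamma\to X$ from a curve such that $\nu(\Gamma(\R))\subseteq A$.
The classes $\nu_*[\Gamma]$ of $A$-curves generate a subgroup
$h_2^\alg(X,A)\subseteq h_2(X,A)$. When $A=X(\R)$, we denote this subgroup by
$h_2^\alg(X)$, we call its elements \emph{algebraic}, and we set
\[
Q(X)=h_2(X)/h_2^\alg(X).
\]
\end{defn}

The group $Q(X)$ is visibly covariant in $X$.

\subsection{Comparison with equivariant cohomology}
\label{subsec:comparison}

Let $X$ be smooth and proper, of pure dimension $n$. As $G$ acts trivially on
$X(\R)$, the restriction to $X(\R)$ of a class
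$\alpha\in H^{2n-2}_G(X(\CC),\Z(n-1))$ has components
\[
\alpha_p\in H^p\big(X(\R),H^{2n-2-p}(G,\Z(n-1))\big).
\]
The topological constraint requires that $\alpha_p=0$ for $p\leq n-2$ (see
\cite[\S1.6]{BW1}; the remaining conditions, which involve even Steenrod squares,
are void for $1$-cycles as they lie in degrees $>n$). It defines a subgroup
$H^{2n-2}_G(X(\CC),\Z(n-1))_0$.

\begin{prop}
\label{prop:comparison}
There is an isomorphism $H^{2n-2}_G(X(\CC),\Z(n-1))_0\simeq h_2(X)$ under which
the classes of $1$-cycles form the subgroup $h_2^\alg(X)$.
\end{prop}

\begin{proof}
Both groups vanish if $n=0$, so let $n\geq 1$. Let $j:U\to X(\CC)/G$ be the
inclusion of the complement of $X(\R)$. Let $\sK$ be the complex on $X(\CC)/G$
obtained from $\Z(n-1)$ by deriving the functor of invariant direct image. Its
hypercohomology is $H^*_G(X(\CC),\Z(n-1))$, and $j^*\sK$ is the local system
$\Z(n-1)$.

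A small ball around a real point, with its real locus removed, retracts onto an
$(n-1)$-sphere with the antipodal action. At this point, the morphism
$\sK\to\RR j_*j^*\sK$ therefore induces the restriction maps
\[
H^q(\PP^\infty(\R),\Z(n-1))\to H^q(\PP^{n-1}(\R),\Z(n-1)).
\]
The target vanishes for $q\geq n$. The map is bijective for $q\leq n-1$, because
with these coefficients the cellular coboundary of $\PP^\infty(\R)$ from degree
$n-1$ to degree $n$ is zero. Hence the composition
$\tau_{\leq n-1}\sK\to\sK\to\RR j_*j^*\sK$ is a quasi-isomorphism.

It follows that the kernel of $H^{2n-2}(\sK)\to H^{2n-2}(\tau_{\geq n}\sK)$ maps
isomorphically onto $H^{2n-2}(U,\Z(n-1))$. As $\tau_{\geq n}\sK$ is supported on
$X(\R)$, this is the kernel of $\alpha\mapsto(\alpha_p)_{p\leq n-2}$. The
orientation sheaf of the $2n$-manifold $U$ is $\Z(n)$, so Poincar\'e duality and
\eqref{eq:BM} give
\[
H^{2n-2}_G(X(\CC),\Z(n-1))_0\simeq H^{2n-2}(U,\Z(n-1))\simeq
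H_2^{\BM}(U,\Z(1))=h_2(X).
\]
By its definition, the class of an integral curve $Z\subseteq X$ restricts on $U$
to the Poincar\'e dual of $(Z(\CC)\setminus Z(\R))/G$. It thus corresponds to the
class in $h_2(X)$ of the normalisation of $Z$. These classes generate
$h_2^\alg(X)$, since a morphism from a connected curve to $X$ either contracts
it or factors through such a normalisation.
\end{proof}

\begin{cor}
\label{cor:torsion}
The real integral Hodge conjecture for $1$-cycles holds for $X$ if and only if
$Q(X)$ is torsion-free.
\end{cor}

\begin{proof}
We must check that a class $\alpha\in H^{2n-2}_G(X(\CC),\Z(n-1))_0$ satisfies the
Hodge condition if and only if it has a nonzero algebraic multiple. One direction
is clear. For the other, recall that the rational Hodge conjecture holds for
$1$-cycles on $X_\CC$, by the Lefschetz $(1,1)$ and hard Lefschetz theorems
applied to a smooth projective modification. So for some $N\geq 1$, the image of
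$N\alpha$ in $H^{2n-2}(X(\CC),\Z(n-1))$ is the class of a $1$-cycle on $X_\CC$.
Taking norms shows that $2N\alpha$ is algebraic.
\end{proof}

\section{Curves in the fibres}
\label{sec:fibres}

\subsection{A Leray spectral sequence}

In the next statement, a plane conic is allowed to be singular or non-reduced.

\begin{prop}
\label{prop:fibres}
Let $f:X\to B$ be a morphism of proper varieties, and let $P=f(X(\R))$. Assume
that the fibre $X_b$ over every closed point $b$ is a plane conic or a projective
space over the residue field of $b$. Then $f_*:h_2(X)\to h_2(B,P)$ is surjective
and its kernel is contained in $h_2^\alg(X)$.
\end{prop}

\begin{proof}
For a compact semi-algebraic pair $(T,A)$, let $\sF_{T,A}$ be the sheaf on $T/G$
of locally constant functions $\varphi$ on $T$ with values in $\Q/\Z$ such that
$\varphi\circ\sigma=-\varphi$ and $\varphi|_A=0$. There is a functorial
isomorphism
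\begin{equation}
\label{eq:sheaf}
H^i(T/G,\sF_{T,A})=\Hom(h_i(T,A),\Q/\Z).
\end{equation}
This is the usual comparison of sheaf cohomology with singular cohomology. Indeed,
each orbit has a basis of invariant neighbourhoods that contract onto it
equivariantly and compatibly with $A$, so that sheafifying $\Hom(E_*,\Q/\Z)$
yields a fine resolution of $\sF_{T,A}$.

Let $\sF=\sF_{X(\CC),X(\R)}$ and let $\bar f:X(\CC)/G\to B(\CC)/G$ be induced by
$f$. Since $f(\CC)$ is proper with nonempty connected fibres, we have
$\bar f_*\sF=\sF_{B(\CC),P}$. By proper base change, the stalk of
$\RR^q\bar f_*\sF$ at a closed point $b$ is $\Hom(h_q(X_b),\Q/\Z)$. It vanishes
for $q=1$ by Lemma~\ref{lem:fibre} below. The Leray spectral sequence therefore
gives an exact sequence
\[
0\to H^2(B(\CC)/G,\sF_{B(\CC),P})\to H^2(X(\CC)/G,\sF)\to
\prod_b\Hom(h_2(X_b),\Q/\Z).
\]
By \eqref{eq:sheaf}, this is the dual of the sequence
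\[
\bigoplus_b h_2(X_b)\to h_2(X)\to h_2(B,P)\to 0,
\]
which is thus exact. Its first term is algebraic, again by Lemma~\ref{lem:fibre}.
\end{proof}

It remains to compute the homology of the fibres.

\begin{lem}
\label{lem:fibre}
If $F$ is a plane conic or a projective space over $\R$ or over $\CC$, then
$h_1(F)=0$ and $h_2(F)=h_2^\alg(F)$.
\end{lem}

\begin{proof}
Over $\CC$, the groups $h_i(F)$ are the ordinary homology groups of a complex
projective space or of a wedge of two $2$-spheres, and the claim is clear.

If $F$ is a real conic, then $U=(F(\CC)\setminus F(\R))/G$ is an open disc, a
disjoint union of two open discs, or a real projective plane, and its orientation
sheaf is $\Z(1)$. By \eqref{eq:BM}, we have $h_1(F)=H^1(U,\Z)=0$, and
$h_2(F)=H^0(U,\Z)$ is generated by the irreducible components of $F$. This covers
$\PP^1_\R$, and $\PP^0_\R$ is trivial.

For $r\geq 2$, the space $(\CC^r\setminus\R^r)/G\simeq\R^{r+1}\times\PP^{r-1}(\R)$
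has no Borel--Moore homology in degrees $\leq 2$. So
$h_i(\PP^{r-1}_\R)\to h_i(\PP^r_\R)$ is onto for $i\leq 2$, and we conclude by
induction on $r$.
\end{proof}

\subsection{Birational invariance}

The following consequence is known (see \cite[\S2.3]{BW1}).

\begin{cor}
\label{cor:birational}
A birational morphism $\pi:X'\to X$ of smooth, proper, connected varieties induces
an isomorphism $Q(X')\to Q(X)$.
\end{cor}

\begin{proof}
Suppose first that $\pi$ is a blow-up with smooth centre. Its fibres are projective
spaces, so $\pi(X'(\R))=X(\R)$ and every morphism from a curve to $X$ lifts to
$X'$. Proposition~\ref{prop:fibres} gives the result.

In general, by Hironaka's theorem \cite{Hir64}, some composition $X''\to X$ of
such blow-ups factors through $\pi$. The composite map
$Q(X'')\to Q(X')\to Q(X)$ is then bijective. Thus every birational morphism
induces a surjection on $Q$. This applies to $X''\to X'$, so both maps are
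bijective.
\end{proof}

\section{Moving the real locus of a curve}
\label{sec:moving}

\subsection{Statement}

This section is concerned with the base alone.

\begin{thm}
\label{thm:moving}
Let $B$ be a smooth, projective, connected variety and let $\Omega\subseteq B(\R)$
be an open subset. A class $\beta\in h_2(B,\Omega)$ whose image in $h_2(B)$ is
algebraic belongs to $h_2^\alg(B,\Omega)$.
\end{thm}

\subsection{Approximating a zero locus}

We shall apply the next lemma twice, first to produce a surface and then to
produce a function on it.

\begin{lem}
\label{lem:approx}
Let $V$ be a smooth projective variety, $\Gamma\subset V$ a curve and $\sE$ an
algebraic vector bundle on $V$. Let $s$ be a $\ci$ section of $\sE$ over $V(\R)$.
Let $Z\supseteq\Gamma(\R)$ be an open and closed subset of $s^{-1}(0)$ along which
$s$ is transverse to the zero section. Fix a small closed tubular neighbourhood
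$N$ of $Z$. Then there exist
\begin{itemize}
\item an algebraic section $s'$ of $\sE$, defined on a Zariski neighbourhood of
$V(\R)$ and arbitrarily $\ci$-close to $s$ on $V(\R)$, and
\item a diffeomorphism $\theta$ of $V(\R)$, arbitrarily close to the identity and
equal to it on $\Gamma(\R)$ and outside $N$,
\end{itemize}
such that $s'^{-1}(0)\cap N=\theta(Z)$ and $s'$ is transverse to the zero section
along $\theta(Z)$.
\end{lem}

\begin{proof}
The complement $V^0$ of the quadric $\sum x_i^2=0$, in a projective embedding of
$V$, is affine and contains $V(\R)$. Let $t_1,\dots,t_r$ generate
$H^0(V^0,\sI_\Gamma\sE)$. Locally on $V(\R)$, the section $s$ is a combination of
the $t_i$ with $\ci$ coefficients. Away from $\Gamma(\R)$, this is because the
$t_i$ span the fibres. At a point of $\Gamma(\R)$, it is Hadamard's lemma, since
$\sI_\Gamma$ is generated there by part of a system of local coordinates. A
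partition of unity gives $s=\sum\varphi_it_i$ with $\varphi_i\in\ci(V(\R))$.

By the Weierstrass theorem, each $\varphi_i$ is a $\ci$ limit of regular functions
on $V^0$. Replacing the $\varphi_i$ with such functions, we obtain $s'$, which
vanishes on $\Gamma(\R)$. Identify $N$ with a disc bundle in the normal bundle of
$Z$. By the implicit function theorem, if $s'$ is close enough to $s$, then $s'$
is transverse to the zero section on $N$ and $s'^{-1}(0)\cap N$ is the graph of a
small section of this normal bundle. That section vanishes on $\Gamma(\R)$. We
let $\theta$ be the translation by it, cut off near the boundary of $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moving}}

Consider a curve $\Gamma$ and a compact surface $\Sigma$, possibly disconnected or
non-orientable, with boundary $\partial\Sigma=\Gamma(\R)\sqcup L$. Glue
$\Gamma(\CC)$ to $\Sigma$ along $\Gamma(\R)$ to form a space $Y$, and let $G$ act
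trivially on $\Sigma$. The chain $\half\Gamma(\CC)+\Sigma$ has boundary $L$, so it
defines a class $[Y]\in h_2(Y,L)$. Since $Y$ has dimension $2$, an element of
$h_2(Y,L)$ is determined by its multiplicities at general points. Hence $[Y]$ does
not depend on the triangulation. There are four steps.

\begin{Step}
\label{step:topological}
We may assume that $\beta=(\nu\cup u)_*[Y]$, where every component of $\Gamma$ has
a real point, $\nu:\Gamma\to B$ is a morphism, and $u:\Sigma\to B(\R)$ is a
continuous map with $u|_{\Gamma(\R)}=\nu|_{\Gamma(\R)}$ and
$u(L)\subseteq\Omega$.
\end{Step}

\begin{proof}
Curves without real points are $\Omega$-curves, so we may subtract their classes
from $\beta$. In view of \eqref{eq:twice}, we may then assume that the image of
$\beta$ in $h_2(B)$ is $\nu_*[\Gamma]$, with $\Gamma$ and $\nu$ as stated. By
\eqref{eq:triple}, the class $\beta$ is represented by a chain
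\[
\nu_*\big(\half\Gamma(\CC)\big)+F,\qquad F\in C_2(B(\R);\Z/2),
\]
and its boundary $\nu_*\Gamma(\R)+\partial F$ is a chain in $\Omega$.

Take the disjoint union of the triangles that occur in $F$ and of the collar
$\Gamma(\R)\times[0,1]$, which we map to $B(\R)$ by $(x,t)\mapsto\nu(x)$. Among the
sides of the triangles and the edges of $\Gamma(\R)\times\{1\}$, every singular
$1$-simplex not contained in $\Omega$ occurs an even number of times. Glue these
occurrences in pairs. We get a compact surface $\Sigma$ and a map
$u:\Sigma\to B(\R)$. The boundary of $\Sigma$ consists of $\Gamma(\R)\times\{0\}$
and of the unpaired edges, which are sent into $\Omega$.

The contribution of the collar to $(\nu\cup u)_*[Y]$ factors through a $2$-cycle
of $\Gamma(\R)$, hence is a boundary. Thus $(\nu\cup u)_*[Y]=\beta$.
\end{proof}

The class $(\nu\cup u)_*[Y]$ does not change if we replace $u$ with a close enough
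map that has the same restriction to $\Gamma(\R)$. Indeed, the geodesic homotopy
between the two maps is stationary on $\Gamma(\R)$, and it keeps $L$ inside
$\Omega$ because $\Omega$ is open. We shall make such replacements freely.

\begin{Step}
\label{step:surface}
We may assume that there are a smooth projective surface $S$, with a real point on
each component, a morphism $\phi:S\to B$, and embeddings $\Gamma\subset S$ and
$\Sigma\subseteq S(\R)$ that agree on $\Gamma(\R)$, such that $\phi|_\Gamma=\nu$
and $\phi|_\Sigma=u$.
\end{Step}

\begin{proof}
Let $M\supset\Sigma$ be the double of $\Sigma$, a closed $\ci$ surface. We extend
$u$ to $M$ by folding, and perturb it to a $\ci$ map without changing it on
$\Gamma(\R)$.

Embed $\Gamma$ in $\PP^5$ by sections of the square of a very ample line bundle.
Then $\sO(1)$ is topologically trivial on $\Gamma(\R)$, so
$\Gamma(\R)\to\PP^5(\R)$ is null-homotopic and extends to $M$. As
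$5>2\dim M$, general position allows us to choose this extension to be a $\ci$
embedding $e:M\to\PP^5(\R)$.

The normal bundle $N_e$ of $e$ is orientable on $\Gamma(\R)$, because $\PP^5(\R)$
is orientable and the circles of $\Gamma(\R)$ are two-sided in $M$. So $N_e$ is
trivial on $\Gamma(\R)$. Let $\Gr$ be the Grassmannian of $3$-planes in a vector
space of large dimension, with tautological bundle $\sT$. Then
$N_e\simeq\kappa^*\sT$ for a $\ci$ map $\kappa:M\to\Gr(\R)$, which we can take to
be constant on $\Gamma(\R)$, say with value $x$.

Now set
\[
V=B\times\Gr\times\PP^5,\qquad \sE=T_B\oplus T_{\Gr}\oplus\sT,
\]
where the three summands are pulled back to $V$. We embed $\Gamma$ in $V$ by means
of $\nu$, of the constant map $x$ and of $\Gamma\subset\PP^5$. We embed $M$ in
$V(\R)$ by $(u,\kappa,e)$. These embeddings agree on $\Gamma(\R)$. The normal
bundle of $M$ in $V(\R)$ is an extension of $N_e$ by
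$u^*T_B\oplus\kappa^*T_{\Gr}$, hence is isomorphic to $\sE|_M$. On a tubular
neighbourhood of $M$, the bundle $\sE$ therefore has a tautological $\ci$
section, which vanishes exactly on $M$, and does so transversally. We extend it to
$V(\R)$ with a cut-off function and apply Lemma~\ref{lem:approx} with $Z=M$.

The zero scheme of the resulting section $s'$ is smooth of dimension $2$ along
$\theta(M)$. Let $S_0$ be the closure in $V$ of the union of its irreducible
components that meet $\theta(M)$. It contains $\Gamma$, since
$\Gamma(\R)\subseteq\theta(M)$ is Zariski dense in $\Gamma$. Let $S\to S_0$ be a
projective resolution that is an isomorphism over the smooth locus, and let $\phi$
be the projection to $B$. The surface $\theta(M)$ lifts to $S(\R)$. The strict
transform of $\Gamma$ is birational, hence isomorphic, to the smooth curve
$\Gamma$. Finally, we replace $u$ with $\phi\circ\theta|_\Sigma$.
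\end{proof}

\begin{Step}
\label{step:function}
We may assume, in addition, that there is a morphism $g:S\to\PP^1$, non-constant
on each component of $S$ and without real poles, such that
\[
\Sigma=\{x\in S(\R)\mid g(x)\leq 0\}
\]
and such that $dg\neq 0$ at every real zero of $g$.
\end{Step}

\begin{proof}
Choose a $\ci$ function $g_0$ on $S(\R)$ that is negative on
$\Sigma\setminus\partial\Sigma$, is positive outside $\Sigma$, vanishes
transversally on $\partial\Sigma$, and is non-constant on each component of
$S(\R)$. Apply Lemma~\ref{lem:approx} with $V=S$, $\sE=\sO_S$, $s=g_0$ and
$Z=\partial\Sigma$. We obtain a rational function $g$, regular along $S(\R)$, and
a diffeomorphism $\theta$. If $g$ is close enough to $g_0$, it is non-constant on
each component of $S$ and has the sign of $g_0$ outside $N$, so that
$\{g\leq 0\}=\theta(\Sigma)$. We replace $\Sigma$ with $\theta(\Sigma)$ and $u$
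with the restriction of $\phi$ to it. Blowing up non-real points of $S$ turns $g$
into a morphism, and alters neither $S(\R)$ nor the curve $\Gamma$.
\end{proof}

\begin{Step}
\label{step:divisor}
The class $\beta$ belongs to $h_2^\alg(B,\Omega)$.
\end{Step}

\begin{proof}
The real zero locus of $g$ is $\partial\Sigma=\Gamma(\R)\sqcup L$, and $dg$ does
not vanish on it. As $\Gamma(\R)$ is Zariski dense in $\Gamma$, the function $g$
is a local equation of $\Gamma$ at each point of $\Gamma(\R)$. Consequently,
\[
\divi(g)=\Gamma+D,
\]
where all the real points of the support of $D$ lie in $L$.

Let $W=g^{-1}([-\infty,0])\subset S(\CC)$. Outside finitely many fibres of $g$,
this is a $3$-manifold, oriented by the orientation of the segment and the complex
orientation of the fibres. We view $W$ as a $3$-chain, in an invariant
triangulation adapted to $W$, to $S(\R)$ and to the components of $\divi(g)$. Near
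a general point of a component of multiplicity $m$ of a fibre, $g$ is given in
local coordinates by $z\mapsto z^m$. Counting the sheets of $W$ along such a
component shows that
\[
\partial W=g^*(0)-g^*(\infty)=\Gamma(\CC)+D(\CC).
\]

Conjugation fixes the segment and reverses the orientation of the fibres, so
$\sigma W=-W$. Moreover $W\cap S(\R)=\Sigma$, and $W$ is a manifold near a general
point of $\Sigma$. Thus $r(W)=\Sigma$, and \eqref{eq:half} becomes
\[
\partial\big(\half W\big)=\big(\half\Gamma(\CC)+\Sigma\big)+\half D(\CC).
\]
The first term on the right represents the image of $[Y]$ in $h_2(S,L)$. The second
represents a combination of the classes of the normalisations of the components of
$D$, which are $L$-curves. Hence the image of $[Y]$ lies in $h_2^\alg(S,L)$. Since
$\phi(L)\subseteq\Omega$, applying $\phi_*$ proves Step~\ref{step:divisor}, and
with it Theorem~\ref{thm:moving}.
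\end{proof}

\section{Conic bundles}
\label{sec:conics}

\subsection{Main result}

We prove Theorem~\ref{th:A} in the following form, which makes no assumption on
the base and which is also implicit in the argument of~\cite{BW2}.

\begin{thm}
\label{thm:main}
If a morphism $f:X\to B$ of smooth, proper, irreducible real varieties has a conic
as its generic fibre, then $f_*:Q(X)\to Q(B)$ is injective.
\end{thm}

A subgroup of a torsion-free group is torsion-free. By
Corollary~\ref{cor:torsion}, we deduce:

\begin{cor}
\label{cor:main}
In the situation of Theorem~\ref{thm:main}, the real integral Hodge conjecture for
$1$-cycles on $B$ implies the real integral Hodge conjecture for $1$-cycles on $X$.
\end{cor}

\subsection{Standard models and Witt's theorem}
\label{subsec:classical}

The first result that we quote is purely algebraic. It is due to Sarkisov
\cite[Theorem~1.13]{Sar} over algebraically closed fields; for other fields of
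characteristic $0$, see \cite[Theorem~4]{Oes}.

\begin{thm}[Sarkisov, Oesinghaus]
\label{thm:sarkisov}
Let $f:X\to B$ be as in Theorem~\ref{thm:main}. There exist a flat morphism
$f':X'\to B'$ of smooth, projective, connected varieties, a birational morphism
$B'\to B$ and a birational map $X'\dashrightarrow X$ over $B$, such that the fibres
of $f'$ are plane conics and are geometrically reduced outside a closed subset of
codimension $\geq 2$ of $B'$.
\end{thm}

The second is \cite[Satz~22]{Witt}. It is Tsen's theorem when $\Gamma$ is not
geometrically connected, and it is trivial for singular conics, which always have
a rational point.

\begin{thm}[Witt]
\label{thm:witt}
Let $\Gamma$ be a connected curve. A plane conic over $\R(\Gamma)$ has a rational
point if its specialisations at all but finitely many points of $\Gamma(\R)$ have
real points.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

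Take $f':X'\to B'$ as in Theorem~\ref{thm:sarkisov}, and a smooth proper variety
with birational morphisms to $X$ and $X'$. Corollary~\ref{cor:birational}
identifies $f_*:Q(X)\to Q(B)$ with $f'_*:Q(X')\to Q(B')$, so we may assume that
$f=f'$.

Let $X^0\subseteq X$ be the open subset on which $f$ is smooth. Its complement has
codimension $\geq 2$, because the generic fibre is smooth and a reduced conic has
at most one singular point. The set $\Omega=f(X^0(\R))$ is open in $B(\R)$ and is
contained in $P=f(X(\R))$.

Let $\alpha\in h_2(X)$ be such that $f_*\alpha\in h_2(B)$ is algebraic. By general
position, $H_1(X(\R),X^0(\R);\Z/2)=0$. So $\alpha$ lifts to a class
$\alpha^0\in h_2(X,X^0(\R))$, by \eqref{eq:triple}. Applying
Theorem~\ref{thm:moving} to $f_*\alpha^0\in h_2(B,\Omega)$, we can write
\[
f_*\alpha^0=\sum_i n_i\,\nu_{i*}[\Gamma_i],
\]
where the $\nu_i:\Gamma_i\to B$ are connected $\Omega$-curves. The fibres of $f$
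over $\Omega$ have real points. By Theorem~\ref{thm:witt} and the properness of
$f$, each $\nu_i$ therefore lifts to a morphism $\tilde\nu_i:\Gamma_i\to X$. The
class
\[
\alpha-\sum_i n_i\,\tilde\nu_{i*}[\Gamma_i]
\]
maps to zero in $h_2(B,P)$, so it is algebraic by Proposition~\ref{prop:fibres}.
Hence $\alpha$ is algebraic.\qed

\begin{rmk}
Some approximation argument is unavoidable, since the analogue of
Theorem~\ref{th:A} is false over non-archimedean real closed fields
\cite[\S9.2]{BW2}. In the proof above, the passage from $\ci$ objects to algebraic
ones takes place only in Lemma~\ref{lem:approx}.
\end{rmk}

\end{document}
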